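\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\OP}{\mathbb{O}\mathrm{P}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\BSPL}{\mathrm{BSPL}}
\newcommand{\BTOP}{\mathrm{BTOP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\OmS}{\Omega^{\mathrm{SO}}}
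\newcommand{\OmT}{\Omega^{\mathrm{STOP}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bra}[1]{\langle#1\rangle}

\begin{document}
\title{\bf The look-alikes of projective planes,\\ by a single surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of Kramer's classification \cite{Kr} of the
$1$-connected closed topological manifolds $M$ with
\[
H_\bullet(M)\cong\ZZ^3.
\]
Such a manifold will be called a \emph{look-alike} (of a projective plane).
The basic examples are the Thom spaces $M(\xi)$ of $\RR^m$-bundles $\xi$
over $\SS^m$ with Euler number $\pm1$. As in \cite{Kr}, we call them
\emph{models}.

Eells-Kuiper \cite{EK} studied the models which come from vector bundles.
In a smooth look-alike, the bundle appears as the normal bundle of an
embedded sphere, see Wall \cite{Wall62} and Kramer-Stolz \cite{KrS} Sec.~1.
For topological manifolds, the only complete proof known to us is Kramer's.
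It classifies the $\RR^m$-bundles over $\SS^m$, finds the homotopy types of
look-alikes, determines their self-equivalences, and then evaluates the
surgery sequence of each homotopy type.

We need none of these four steps. Suppose that two look-alikes $M,M'$ of
dimension $2m\geq8$ have the same stable tangent bundle on generators $x,x'$
of their $m$th homotopy groups. In $M\#{-M'}$, the class $x-x'$ has
self-intersection $1-1=0$, and the tangent bundle is stably trivial on it.
One surgery on this class turns $M\#{-M'}$ into a sphere, and filling in
that sphere gives an $h$-cobordism between $M$ and $M'$. It remains to list
the stable bundles over $\SS^m$ and to find a model for each one that can
occur.

\begin{center}
\textbf{Main results.}
\end{center}
{\em
Every look-alike $M$ has dimension $2m$ with $m\in\{2,4,8\}$.

For $m=2$ there are two homeomorphism types, $\CP^2$ and the Chern manifold.
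The latter has nonzero Kirby-Siebenmann number and is not smoothable
(Freedman).

For $m=4$, every look-alike is homeomorphic to a model. The numbers
\[
p_4^2[M]\in\{4(1+2t)^2\mid t\in\ZZ\}\quad\text{and}\quad ks^2[M]\in\ZZ/2
\]
form a complete set of homeomorphism invariants, and all pairs of values
occur. They determine the oriented bordism class, and oriented bordant models
are homeomorphic. A PL structure exists exactly when $ks^2[M]=0$, and it is
unique up to isotopy.

For $m=8$, every look-alike is homeomorphic to a model and has a PL
structure, unique up to isotopy. The class $\frac76p_8(M)$ is integral.
There is a PL characteristic class $\kappa$ of degree $8$ with coefficients
in $\ZZ/4$ such that
\[
\textstyle p_8^2[M]\in\{\frac{36}{49}(1+2t)^2\mid t\in\ZZ\}
\quad\text{and}\quad\frac76p_8\kappa[M]\in\ZZ/4
\]
form a complete set of homeomorphism invariants, and all pairs of values
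occur. They determine the oriented bordism class, and models joined by a
$7$-connected bordism are homeomorphic.}

\medskip
This is the main theorem of \cite{Kr}, with two corrections. The first is
the factor $4$ in $p_4^2[M]$, misprinted there as $2$; this is noted in
\cite{KrS}.

The second concerns bordism for $m=8$. It is asserted in \cite{Kr} that
distinct models are never oriented bordant. \emph{That assertion is false.}
The argument at the end of Sec.~7 of \cite{Kr} assumes that an oriented
bordism can be made $7$-connected, and what it establishes is the statement
given above. In the appendix we show that an oriented bordism class which
contains a $16$-dimensional model contains exactly two, up to homeomorphism.
We have not found this in the literature. The proof of the main results
occupies Sections 1--5 and does not use the appendix. The supplementary
results of \cite{Kr} on homotopy types and smoothings are neither used nor
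reproved.

\begin{center}
\textbf{* * *}
\end{center}
The models and the invariants are Kramer's, and so is the use of the
Kister-Mazur Theorem near the tip of the Thom space. Building an
$h$-cobordism by killing half of the middle homology of $M\#{-M'}$ is an idea
of Wall \cite{Wall64}. It reappears in Kreck's modified surgery \cite{Kreck},
which Kramer-Stolz apply to smooth look-alikes. The groups $\pi_m(\BTOP)$
were known to Williamson \cite{Wil} and Kirby-Siebenmann \cite{KS}; we
recompute them from the same input as \cite{Kr} Sec.~5. The appendix adapts
Wall's bordism groups of highly connected manifolds \cite{Wall62} and the
approach of Madsen-Milgram \cite{MM} to topological bordism.

\medskip
\textbf{Standing assumptions.}
Manifolds and bordisms are topological unless we say otherwise, and
(co)homology is integral by default. Cohomology classes are indexed by their
degree, so $p_4$ is the first rational Pontrjagin class. A characteristic
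class of a bundle over an oriented sphere is identified with its value on the
fundamental class.

\section{Preliminaries on manifolds}

We first state the general theorems which we use.

\begin{Num}\label{Bundles}
An $\RR^n$-bundle is a fiber bundle with fiber $\RR^n$ and a zero-section.
The stable classes of such bundles over $\SS^m$ form the group
$\pi_m(\BTOP)$. By the Kister-Mazur Theorem \cite{Kis}, every neighborhood of
the zero-section of a microbundle over a manifold contains an open
neighborhood which is an $\RR^n$-bundle. This defines the tangent bundle
$\tau N$ of a manifold $N$. If $E$ is the total space of an $\RR^n$-bundle
$\xi$ over $\SS^m$, then $\tau E$ restricts to $\tau\SS^m\oplus\xi$ on the
zero-section (Milnor \cite{Micro} Theorem~5.9). This restriction is stably
equivalent to $\xi$.

If $N$ is $(m-1)$-connected, $m\geq2$, the stable classifying map of $\tau N$
induces a homomorphism
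\[
\alpha_N:H_m(N)=\pi_m(N)\longrightarrow\pi_m(\BTOP).
\]
\end{Num}

\begin{Thm}\label{Tools}
Let $N$ be a $1$-connected manifold without boundary, of dimension $n\geq6$.
\begin{itemize}
\item[(a)] If $N$ is closed, every $h$-cobordism on $N$ is a product. If $N$
also has the homology of $\SS^n$, then $N\cong\SS^n$.
\item[(b)] If $N$ is closed and $(m-1)$-connected, with $n=2m$, then every
basis of $H_m(N)$ is represented by the $m$-handles of a decomposition whose
only other handles are one $0$-handle and one $n$-handle.
\item[(c)] Suppose that $N$ is not compact, that $H_\bullet(N)$ is finitely
generated, and that every compact subset lies in a compact subset with
$1$-connected complement. Then $N$ is the interior of a compact manifold with
$1$-connected boundary.
\item[(d)] Every lift to $\BO$ of the stable classifying map of $\tau N$
comes from a smooth structure. A PL structure exists if and only if
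$ks(N)\in H^4(N;\ZZ/2)$ vanishes, and then the isotopy classes of PL
structures correspond to the elements of $H^3(N;\ZZ/2)$.
\end{itemize}

\rm Parts (a) and (b) are due to Smale \cite{Sma} and Newman \cite{New}, and
(c) to Browder-Levine-Livesay \cite{BLL}. For their validity in the
topological category see Kirby-Siebenmann \cite{KS} Essay~III and Annex~C.
Part (d) is in \cite{KS} Essay~IV.\qed
\end{Thm}

\begin{Num}\label{Dimension}
Let $M$ be a look-alike. By Poincar\'e duality, $\dim M=2m$ for some
$m\geq2$, and $H^\bullet(M)=\ZZ[y]/(y^3)$ with $y$ of degree $m$. Being
$1$-connected, $M$ has the homotopy type of a complex $\SS^m\cup e^{2m}$. The
attaching map has Hopf invariant $\pm1$, so $m\in\{2,4,8\}$ by Adams
\cite{Ad}. We orient $M$ by $y^2[M]=1$; every homeomorphism between
look-alikes preserves this orientation. Since $\Sq^my=y^2$, Wu's formula
gives
\[
w(M)=1+y+y^2.
\]
In particular, $w_m(\alpha_M(x))\neq0$ for a generator $x$ of $H_m(M)$.

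Freedman \cite{Fr} proved that each odd unimodular form belongs to exactly
two $1$-connected closed $4$-manifolds, distinguished by $ks$. For the form
$(1)$ these are $\CP^2$ and the Chern manifold. As $ks$ vanishes for smooth
manifolds, this settles the case $m=2$.
\end{Num}

\noindent\emph{From now on, $m=4$ or $m=8$.}

\section{Thom spaces as manifolds}

\begin{Prop}\label{Models}
Let $\xi$ be an $\RR^m$-bundle over $\SS^m$ with Euler number $\pm1$. Then
$M(\xi)$ is a look-alike. The zero-section represents a generator $x$ of
$H_m(M(\xi))$, and $\alpha_{M(\xi)}(x)$ is the stable class of $\xi$.

\proof
The Thom space is the one-point compactification of the total space
$E\simeq\SS^m$. Compactifying each fiber instead, we obtain a closed manifold
$E\cup S_\infty$, where $S_\infty$ is the section at infinity. By the
Kister-Mazur Theorem, $S_\infty$ has arbitrarily small open neighborhoods $U$
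which are $\RR^m$-bundles with zero-section $S_\infty$. The set
$U\setminus S_\infty$ has compact complement in $E$. It fibers over $\SS^m$
with fiber $\RR^m\setminus0$, so it is $1$-connected. By \ref{Tools}(c), $E$
is the interior of a compact manifold $\bar E$ with $1$-connected boundary.

By duality, $H_i(\bar E,\partial\bar E)$ is $\ZZ$ for $i=m,2m$ and zero
otherwise. The map $H_m(\bar E)\to H_m(\bar E,\partial\bar E)$ is
multiplication by the self-intersection number of the zero-section. This is
the Euler number, so the map is bijective. Hence $\partial\bar E$ is a
homology sphere, and $\partial\bar E\cong\SS^{2m-1}$ by \ref{Tools}(a).
Therefore
\[
M(\xi)\cong\bar E/\partial\bar E\cong\bar E\cup\DD^{2m}
\]
is a look-alike, and $x$ is a generator. The last claim follows from
\ref{Bundles}.\qed
\end{Prop}

\section{Homeomorphisms between look-alikes}

We show that a look-alike is determined by a single stable bundle. The
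surgery which we need can be done in a smooth open subset.

\begin{Lem}\label{Surgery}
Let $N$ be a closed oriented $(m-1)$-connected $2m$-manifold, and let
$z\in H_m(N)$ be primitive, with $z\cdot z=0$ and $\alpha_N(z)=0$. Then $z$ is
represented by an embedding $\SS^m\times\RR^m\to N$. Surgery on it yields an
$(m-1)$-connected manifold $N'$ with $H_m(N')=z^\perp/\ZZ z$, whose
intersection form and homomorphism $\alpha_{N'}$ are induced by those of $N$.

\proof
By \ref{Tools}(b), we may choose a handle decomposition in which one
$m$-handle represents $z$. Let $U\simeq\SS^m$ be the interior of the union of
this handle and the $0$-handle. Since $\alpha_N(z)=0$, the bundle $\tau U$ is
stably trivial. By \ref{Tools}(d), $U$ has a stably parallelizable smooth
structure.

Whitney's embedding theorem represents $z$ by a smooth sphere in $U$, see
Milnor \cite{Kill}. Its normal bundle is stably trivial, and hence a multiple
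of $\tau\SS^m$ in $\pi_m(\BSO(m))$. Its Euler number is $z\cdot z=0$, while
that of $\tau\SS^m$ is $2$. So the normal bundle is trivial.

Let $C$ be the complement in $N$ of an open tube around the sphere. It is
$1$-connected, because $m\geq3$. The map $H_m(N)\to H_m(N,C)=\ZZ$ is
intersection with $z$, and it is onto because $z$ is primitive. Thus $C$ is
$(m-1)$-connected with $H_m(C)=z^\perp$. Up to homotopy, $N'$ arises from $C$
by attaching an $(m+1)$-cell along $z$ and then a $2m$-cell. Intersection
numbers and tangent bundles can be computed in $C$, and the claim
follows.\qed
\end{Lem}

\begin{Thm}\label{Unique}
Let $M,M'$ be look-alikes of dimension $2m$. Suppose that
$\alpha_M(x)=\alpha_{M'}(x')$ for generators $x\in H_m(M)$ and
$x'\in H_m(M')$. Then $M\cong M'$.

\proof
Attaching a $1$-handle to $(M\sqcup-M')\times[0,1]$ gives a bordism from
$M\sqcup-M'$ to $N=M\#{-M'}$ which is homotopy equivalent to $M\vee M'$. The
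class $z=x-x'\in H_m(N)$ is primitive, and
\[
z\cdot z=1-1=0,\qquad\alpha_N(z)=0,\qquad z^\perp=\ZZ z.
\]
By Lemma \ref{Surgery}, we can attach an $(m+1)$-handle to the bordism along
$z$. This replaces $N$ by a closed $m$-connected $2m$-manifold, which is a
sphere by \ref{Tools}(a). We fill it in with a disk and obtain a bordism $W$
between $M$ and $M'$.

By construction, $W$ is $(m-1)$-connected and
\[
H_m(W)=(\ZZ x\oplus\ZZ x')/\ZZ(x-x').
\]
This group is generated by $x$, and also by $x'$. Hence
$H_i(W,M)=0=H_i(W,M')$ for $i\leq m$. For $i>m$, duality gives
$H_i(W,M)\cong H^{2m+1-i}(W,M')=0$, and likewise with $M$ and $M'$
interchanged. So $W$ is an $h$-cobordism, and \ref{Tools}(a) applies.\qed
\end{Thm}

\section{Bundles over $\SS^m$}

\begin{Num}\label{Facts}
We use the following standard facts. Where two values are given, they refer
to $m=4$ and $m=8$.
\begin{itemize}
\item[(i)] We have $\pi_{m-1}(\BO)=0$. The group $\pi_m(\BO)\cong\ZZ$ is
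generated by the quaternionic, resp.\ octonionic, Hopf bundle $\eta$. It has
rank $m$ and odd Euler number, and we choose its sign so that $p_m(\eta)=2$,
resp.\ $6$. Its spherical fibration generates $\pi_m(\BG)=\pi^s_{m-1}$. See
\cite{BM}, \cite{AdJ}.
\item[(ii)] The group $\pi_m(\G/\TOP)\cong\ZZ$ has a generator whose
underlying stable bundle $\gamma$ has Hirzebruch class $\cL_m(\gamma)=8$, see
\cite{KS} Annex~C and \cite{MM}. Since $\cL_4=\frac13p_4$ and
$\cL_8=\frac1{45}(7p_8-p_4^2)$, this means that $p_m(\gamma)=24$, resp.\
$\frac{360}7$.
\item[(iii)] The space $\TOP/\PL$ is a $K(\ZZ/2,3)$, and $\PL/\Or$ is
$6$-connected with $\pi_7=\ZZ/28$, see \cite{KS} Essay~V and \cite{KM}. So
$\pi_{m-1}(\TOP/\Or)$ is cyclic of order $2$, resp.\ $28$.
\item[(iv)] The map
$\pi_{m-1}(\TOP(m)/\Or(m))\to\pi_{m-1}(\TOP/\Or)$ is onto. See
Freedman-Quinn \cite{FQ} 8.7A for $m=4$, and \cite{KS} Essay~V \S5 for $m=8$.
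\end{itemize}
\end{Num}

\begin{Num}\label{Classes}
By (i), (ii) and the exact sequence of $\G/\TOP\to\BTOP\to\BG$, the group
$\pi_m(\BTOP)$ is generated by $\eta$ and $\gamma$. The exact sequence of
$\TOP/\Or\to\BO\to\BTOP$ gives
\[
\pi_m(\BTOP)/\ZZ\eta=\pi_{m-1}(\TOP/\Or),
\]
so $\gamma$ generates this cyclic group.

For $m=4$ we put $q=\frac12p_4$ and $\kappa=ks$. For $m=8$ we put
$q=\frac76p_8$ and define $\kappa$ as follows. The pair $(\BSPL,\BSO)$ is
$7$-connected, and its $8$th homotopy group is the group $\ZZ/28$ above. The
homomorphism $\ZZ/28\to\ZZ/4$ with $\gamma\mapsto1$ therefore defines a class
in $H^8(\BSPL,\BSO;\ZZ/4)$. Let $\kappa$ be its image in $H^8(\BSPL;\ZZ/4)$.
Up to the choice of sign, this is Kramer's class. By (iii), it can be
evaluated on $\pi_8(\BTOP)=\pi_8(\BSPL)$. We obtain the following values.
\[
\begin{array}{c|cc}
 &(q,\kappa)(\eta)&(q,\kappa)(\gamma)\\\hline
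m=4&(1,0)&(12,1)\\
m=8&(7,0)&(60,1)
\end{array}
\]
\end{Num}

\begin{Prop}\label{Stable}
The map $(q,\kappa):\pi_m(\BTOP)\to\ZZ\oplus\ZZ/\frac m2$ is an isomorphism,
and $w_m\equiv q\pmod2$ on this group.

\proof
The two entries in each row of the table generate the target. Suppose that
$a\eta+b\gamma$ lies in the kernel. For $m=4$, it follows that $b$ is even.
For $m=8$, we have $4\mid b$ and $7a+60b=0$, whence $28\mid b$. In both cases
$a\eta+b\gamma$ is a multiple of $\eta$. It is zero because $q(\eta)\neq0$.

Finally, $w_m(\eta)=1$, and $w_m(\gamma)=0$ because $\gamma$ is fiber
homotopically trivial. So $w_m$ and $q$ agree mod $2$ on generators.\qed
\end{Prop}

\begin{Lem}\label{Unstable}
Every element of $\pi_m(\BTOP)$ with $w_m\neq0$ is the stable class of an
$\RR^m$-bundle with Euler number $1$.

\proof
Since $\pi_{m-1}(\BO(m))=\pi_{m-1}(\BO)=0$, the group $\pi_m(\BTOP(m))$ maps
onto $\pi_{m-1}(\TOP(m)/\Or(m))$. By \ref{Facts}(iv), it maps onto
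$\pi_m(\BTOP)/\ZZ\eta$. As $\eta$ has rank $m$, it maps onto $\pi_m(\BTOP)$.
The Euler number is a homomorphism on $\pi_m(\BTOP(m))$ which reduces to
$w_m$ mod $2$. So any preimage of the given element has odd Euler number. We
change this number to $1$ by adding a multiple of $\tau\SS^m$, which is
stably trivial and has Euler number $2$.\qed
\end{Lem}

\section{The classification of the look-alikes}

Let $r$ be an odd integer and let $s\in\ZZ/\frac m2$. By \ref{Stable} and
\ref{Unstable}, there is an $\RR^m$-bundle $\xi$ over $\SS^m$ with Euler
number $1$ and $(q,\kappa)(\xi)=(r,s)$. We choose one and put
$M_{r,s}=M(\xi)$.

\begin{Thm}\label{List}
Every look-alike of dimension $2m$ is homeomorphic to some $M_{r,s}$. We have
$M_{r,s}\cong M_{r',s'}$ if and only if $(r,s)=\pm(r',s')$.

\proof
Let $M$ be a look-alike, let $x$ generate $H_m(M)$, and put
$(r,s)=(q,\kappa)(\alpha_M(x))$. By \ref{Dimension} and \ref{Stable}, $r$ is
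odd. By \ref{Models}, \ref{Stable} and \ref{Unique}, we have
$M\cong M_{r,s}$. The only other generator is $-x$, and it gives the pair
$-(r,s)$. So the pair $\pm(r,s)$ is a complete topological invariant.\qed
\end{Thm}

\begin{Num}
\emph{Proof of the main results.}
The dimension and the case $m=2$ were settled in \ref{Dimension}. By Theorem
\ref{List}, it remains to consider $M=M_{r,s}$. Let $y\in H^m(M)$ be dual to
the zero-section.

\emph{PL structures.} We have $H^3(M;\ZZ/2)=0$. For $m=8$ also
$H^4(M;\ZZ/2)=0$, while for $m=4$ we have $ks(M)=sy$ and $ks^2[M]=s$. The
claims follow from \ref{Tools}(d).

\emph{Characteristic numbers.} The class $q(M)=ry$ is integral, and
$\kappa(M)=sy$. Therefore
\[
q^2[M]=r^2,\qquad q\kappa[M]=rs.
\]
For $m=4$ this gives $p_4^2[M]=4r^2$ and $q\kappa[M]=s=ks^2[M]$. For $m=8$ it
gives $p_8^2[M]=\frac{36}{49}r^2$ and $\frac76p_8\kappa[M]=rs$. Since $r$ is
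invertible mod $4$, these numbers determine $\pm(r,s)$, and they take all the
stated values. So they determine $M$ up to oriented homeomorphism, and in
particular up to oriented bordism.

\emph{Bordisms.} For $m=4$, the classes $p_4$ and $ks$ are defined on every
oriented bordism, so both numbers are bordism invariants. For $m=8$, let $W$
be a $7$-connected bordism between two models. Then
$H^8(W;A)=\mathrm{Hom}(\pi_8(W),A)$ for every abelian group $A$. Thus
$q\circ\alpha_W$ and $\kappa\circ\alpha_W$ are cohomology classes on $W$, and
they extend the classes $q$ and $\kappa$ of the two ends. Again the
characteristic numbers agree, and the models are homeomorphic.\qed
\end{Num}

\section{Appendix: oriented bordism in dimension 16}

\emph{In this section $m=8$. Its purpose is to justify the second correction
made in the introduction.}

\begin{Thm}\label{Bordism}
The models $M_{r,s}$ and $M_{r',s'}$ have the same class in $\OmT_{16}$ if
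and only if $r=\pm r'$ and $s\equiv s'\pmod2$. For example, $\OP^2=M_{7,0}$
is oriented bordant, but not homeomorphic, to $M_{7,2}$.
\end{Thm}

\begin{Num}
\emph{The conditions are necessary.} The number $p_8^2$ determines $\pm r$.
To detect the parity of $s$, recall that $\BO\to\BTOP$ is an infinite loop
map \cite{BV}. It is thus the fiber of a map from $\BTOP$ to the infinite
loop space $B=\mathrm B(\TOP/\Or)$. The first two nonzero homotopy groups of
$B$ are $\pi_4=\ZZ/2$ and $\pi_8=\ZZ/28$, and the $k$-invariant between them
comes from a stable operation of degree $5$.

The mod $2$ reduction of this operation is a combination of $\Sq^5$ and
$\Sq^4\Sq^1$. It is annihilated by $\Sq^1$, since it lifts to $\ZZ/4$. Hence
it is $0$ or $\Sq^5$, and it vanishes on classes of degree $4$. It follows
that some class in $H^8(B;\ZZ/2)$ is nonzero on $\pi_8(B)$. Its pull-back
$\bar\kappa$ to $\BTOP$ satisfies $\bar\kappa(\eta)=0$ and
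$\bar\kappa(\gamma)=1$. So $\bar\kappa^2[M_{r,s}]=s\bmod2$ is a bordism
invariant.
\end{Num}

For the converse we must show that
\[
D=[M_{r,s+2}]-[M_{r,s}]
\]
is zero. We prove first that $4D=0$, and then that $D$ vanishes after
localization at $2$.

Consider closed oriented $7$-connected $16$-manifolds $N$, together with
classes $a,b\in H^8(N)$ such that $\alpha_N(x)=a(x)\eta+b(x)\gamma$ for all
$x$. The vectors
\[
v(N,a,b)=(\mathrm{Sig}(N),\,a^2[N],\,ab[N],\,b^2[N])
\]
form a subgroup $\Lambda\subseteq\ZZ^4$, by connected sum and reversal of
orientation.

\begin{Lem}
The rule $v(N,a,b)\mapsto[N]$ defines a homomorphism
$\beta:\Lambda\to\OmT_{16}$.

\proof
We must show that $N$ bounds if $v(N,a,b)=0$. If $H_8(N)=0$, then $N$ is a
sphere. Otherwise there is a primitive class $z$ with
$z\cdot z=a(z)=b(z)=0$. Indeed, if $a$ or $b$ is nonzero, we take a primitive
class proportional to its Poincar\'e dual. If $a=b=0$, we use that an
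indefinite unimodular form represents zero. Now we apply Lemma \ref{Surgery}.
The classes $a,b$ descend to $z^\perp/\ZZ z$, the vector $v$ is unchanged,
and the rank drops. The claim follows by induction.\qed
\end{Lem}

\begin{Num}\label{Four}
Choose integers $a,b$ with $(q,\kappa)(a\eta+b\gamma)=(r,s)$, and put
$a_n=a+120n$ and $b_n=b-14n$. By the table in \ref{Classes},
$(q,\kappa)(a_n\eta+b_n\gamma)=(r,s+2n)$. So the vectors
\[
v_n=(1,\,a_n^2,\,a_nb_n,\,b_n^2)
\]
satisfy $\beta(v_n)=[M_{r,s+2n}]$. This class has period $2$ in $n$. Since
$v_n$ is quadratic in $n$, we have $v_3-3v_2+3v_1-v_0=0$, and applying
$\beta$ gives $4D=0$. We note also that
\[
v_1-v_0\in0\oplus16\ZZ\oplus2\ZZ\oplus4\ZZ.
\]
\end{Num}

\begin{Num}\label{Setup}
\emph{From here on, all abelian groups are localized at $2$.} Let
$S\subseteq\OmT_\bullet$ be the subring of classes which come from
$\OmS_\bullet$. We need four known facts.

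(1) An element of $S$ is zero if its Pontrjagin and Stiefel-Whitney numbers
vanish. Moreover, $\mathrm{MSO}$ is $2$-locally a wedge of Eilenberg-MacLane
spectra. See Wall \cite{Wall60} and \cite{MM} Ch.~1.

(2) Every system of Pontrjagin numbers in $\ZZ_{(2)}$ belongs to a unique
element of $R=\ZZ_{(2)}[\CP^2,\CP^4,\ldots]\subseteq S$. This holds because
the matrix of $s$-numbers of the monomials is triangular, with products of
odd numbers $2i+1$ on the diagonal, see \cite{MS} \S16. For a closed oriented
smooth manifold $N$ and a class $c\in H^{4i}(N)$, let $[N\cap c]\in R$ be the
element with Pontrjagin numbers $\bra{p_J(N)c,[N]}$.

(3) For such an $N$, a map $f:N\to\G/\TOP$ determines a degree one normal map
$N'\to N$. The stable tangent bundle of $N'$ is the pull-back of $\tau N+f$,
where $f$ also denotes the underlying bundle. If $f$ lifts to $\G/\Or$, then
$N'$ can be chosen smooth. The rule $(N,f)\mapsto[N']$ is a homomorphism of
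$\OmS_\bullet$-algebras
\[
\Phi:\OmS_\bullet(\G/\TOP)\longrightarrow\OmT_\bullet,
\]
the product on the left being given by Whitney sum. See \cite{MM}, and
\cite{FQ} Ch.~9 for transversality in dimension $4$.

(4) There is a class $l=l_4+l_8+\cdots\in H^\bullet(\G/\TOP;\ZZ_{(2)})$ with
$1+8l=\cL$ rationally. Together with certain mod $2$ classes, it gives a
$2$-local equivalence
\[
\textstyle\G/\TOP\longrightarrow K\times\prod_{i\geq1}K(\ZZ/2,4i-2),\qquad
K=\prod_{i\geq1}K(\ZZ_{(2)},4i).
\]
See Morgan-Sullivan \cite{MoS} and \cite{MM} Ch.~4.

We replace $l$ by $k=\frac18\log(1+8l)$. This class is $2$-integral and
differs from $l$ by decomposables, so it also gives such an equivalence.
Rationally, $k$ is additive for Whitney sums.

For $j=4,8,12,16$, let $g_j=(\SS^j,\gamma_j)$, where $\gamma_j$ generates
$\pi_j(\G/\TOP)$ and $k_j(\gamma_j)=1$. Put $E_j=\Phi(g_j)$. The only nonzero
Pontrjagin number of $E_j$ is $p_j$, with the values $24$, $\frac{360}7$,
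$\frac{3780}{31}$, $\frac{37800}{127}$. These are $2$-integral, so there is
an element $V_j\in R$ with the same Pontrjagin numbers as $E_j$. For a
multi-index $I=(i_4,i_8,i_{12},i_{16})$, the symbols $k^I$, $g^I$, $E^I$ and
$I!$ have their usual meaning.
\end{Num}

\begin{Lem}\label{Expand}
Let $N$ be a closed oriented smooth manifold of dimension $n\leq16$, whose
cohomology is free and lies in degrees divisible by $4$. Let $f:N\to\G/\TOP$
be a map such that $k(f)$ is divisible by $2$. Then the classes $k^I(f)/I!$
with $I\neq0$ are $2$-integral and divisible by $2$, and
\[
\Phi(N,f)=[N]+\sum_{I\neq0}\,[N\cap k^I(f)/I!]\,E^I.
\]

\proof
The first claim holds because $2^{i-1}/i!\in\ZZ_{(2)}$ for $i\geq1$. For the
second, we show that
\[
z=(N,f)-(N,*)-\sum_{I\neq0}\,[N\cap k^I(f)/I!]\,g^I
\]
vanishes in $\OmS_n(\G/\TOP)$. Each map occurring in $z$ factors through $N$
or through a product of spheres $\SS^{4i}$. So it kills all mod $2$ classes
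of degree $4i-2$, and in particular $u=\Sq^2k_4$. Thus $z$ lies in
$\OmS_n(K)$. By \ref{Setup}(1), this group embeds in $H_n(\BSO\times K)$, by
means of the tangent bundle and the fundamental class.

The image of $z$ is a torsion class, because $k^I$ takes the value $I!$ on
$g^I$ and $0$ on the other monomials. It vanishes mod $2$, because $f$ kills
$\tilde H^\bullet(K;\ZZ/2)$ and the coefficients in the sum are even. To
exclude higher torsion we use the Bockstein spectral sequence.

By Serre \cite{Ser}, the ring $H^\bullet(K(\ZZ,4);\ZZ/2)$ is, through degree
$17$, polynomial on $k_4$ and classes $u=u_6,u_7,u_{10},u_{11},u_{13}$, with
\[
\Sq^1u_6=u_7,\qquad\Sq^1u_{10}=u_{11},\qquad\Sq^1u_{13}=u_7^2.
\]
In this range the second page is therefore free over $\ZZ/2[k_4]$ on $1$,
$u^2$ and $u_6u_7+u_{13}$, and the last class is $d_2(u^2)$, see Browder
\cite{Br}. For $\BSO$ and for the other factors of $K$, the second page
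consists of reductions of integral classes through degree $16$.

By the K\"unneth formula, the torsion of $H_n(\BSO\times K)$ is thus
annihilated by $4$, and so it is detected by $H^n(\BSO\times K;\ZZ/4)$.
Moreover, this last group is generated by reductions of integral classes,
multiples of the Pontrjagin square of $u$, and classes induced from
$\ZZ/2$-coefficients. We have seen that all three kinds vanish on $z$. Hence
$z=0$.\qed
\end{Lem}

\begin{Lem}\label{Two}
We have $2E_8=2V_8$ and $2E_{16}=2V_{16}$.

\proof
Let $H$ be the Hopf bundle over $\HP^4$, viewed as a real bundle. By the
Adams conjecture (Quillen \cite{Qu}), an odd multiple of $\psi^3H-H$
underlies a map $\zeta:\HP^4\to\G/\Or$. For a suitable generator $x$ we have
$p(H)=(1+x)^2$ and $p(\psi^3H)=(1+9x)^2$. Now
\[
\log\frac{\sqrt x}{\tanh\sqrt x}=
\frac x3-\frac{7x^2}{90}+\frac{62x^3}{2835}-\frac{127x^4}{18900}+\cdots,
\]
and $k_{4i}(\zeta)$ is an odd multiple of $\frac14(9^i-1)$ times the $i$th
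term of this series. So $k_{4i}(\zeta)=c_{4i}x^i$, where
$c_4,c_8,c_{12},c_{16}$ equal $2,2,4,2$ up to units of $\ZZ_{(2)}$.

We prove $c_jE_j=c_jV_j$ by induction on $j$, applying Lemma \ref{Expand} to
the restriction of $\zeta$ to $\HP^{j/4}$. The left-hand side lies in $S$,
since $\zeta$ maps to $\G/\Or$. One term on the right is $\pm c_jE_j$. Every
other term is a product of an element of $S$ and factors $(c_i^e/e!)E_i^e$
with $i<j$ and $e\geq1$. Since $c_i^e/e!$ is a multiple of $c_i$ in
$\ZZ_{(2)}$, the induction hypothesis allows us to replace $E_i$ by $V_i$ in
each such factor. Therefore $c_j(E_j-V_j)\in S$. The Pontrjagin numbers of
this class vanish, and so do its Stiefel-Whitney numbers, as $c_j$ is even.
It is zero by \ref{Setup}(1).\qed
\end{Lem}

\begin{Num}
\emph{End of the proof of Theorem \ref{Bordism}.}
Since $\pi_{15}(\G/\TOP)=0$, the map $\gamma_8$ extends to a map
$f:\OP^2\to\G/\TOP$. Consider the four classes in the following table.
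\[
\begin{array}{l|l}
\text{class}&v\\\hline
{[\OP^2]}&(1,1,0,0)\\
\Phi(2g_{16})=2E_{16}&(16,0,0,0)\\
\Phi(g_8\cdot2g_8)=2E_8^2&(128,0,0,4)\\
\Phi(\OP^2,2f)&(1+16t,1,2,4),\quad t\in\ZZ
\end{array}
\]
The last three come from normal maps to $\SS^{16}$, $\SS^8\times\SS^8$ and
$\OP^2$. Surgery below the middle dimension makes their sources
$7$-connected, and the entries of $v$ are read off from \ref{Setup}(3) and
the signature theorem. In the third row, $a=0$ and $b=x_1+2x_2$, where
$x_1,x_2$ are the standard generators. In the fourth row, $a=y$, $b=2y$ and
$\cL(2f)=\exp(16k(f))\equiv1\pmod{16}$.

All four classes lie in $S$. For the second and third this is Lemma
\ref{Two}. For the fourth, Lemma \ref{Expand} expresses the difference from
$[\OP^2]$ as an $R$-linear combination of $2E_8$, $2E_8^2$ and $2E_{16}$.

The span of the four vectors contains $(0,16,0,0)$, $(0,0,2,0)$ and
$(0,0,0,4)$. By \ref{Four}, it contains $v_1-v_0$. Hence
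$D=\beta(v_1-v_0)$ lies in $S$. The two models have the same signature and
the same number $p_8^2$, and therefore the same Pontrjagin numbers. By
\ref{Dimension} they also have the same Stiefel-Whitney numbers. So $D$
vanishes at the prime $2$ by \ref{Setup}(1). Since $4D=0$ holds before
localization, we conclude that $D=0$.\qed
\end{Num}

\end{document}
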